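\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\riem}{\Sigma}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\twp}{T_{\mathrm{WP}}}
\newcommand{\hke}{h_{\mathrm{KE}}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trn}[1]{\|#1\|_{\mathrm{tr}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A complete K\"ahler-Einstein metric]{A complete K\"ahler-Einstein metric on the Teichm\"uller space of bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weil-Petersson class Teichm\"uller space of a surface of genus $g$ with $n>0$ boundary curves, where $2g-2+n>0$, is an infinite-dimensional complex Hilbert manifold. We prove that it carries a complete K\"ahler-Einstein metric which is invariant under the modular group. This metric is a trace class perturbation of the Weil-Petersson metric, and is uniformly equivalent to the sum of the Weil-Petersson and Teichm\"uller metrics. We also show that the Weil-Petersson metric itself is not Einstein, and that its Ricci potential is the logarithm of the Selberg zeta function at $2$.
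\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}

In this paper we construct a complete K\"ahler-Einstein metric on the Weil-Petersson (WP) class Teichm\"uller space $\twp(\riem)$ of a bordered Riemann surface $\riem$ of type $(g,n)$.

Such metrics are known on two kinds of Teichm\"uller spaces, for quite different reasons. A finite-dimensional Teichm\"uller space is a bounded domain of holomorphy, so it has a complete K\"ahler-Einstein metric by the theorems of S.-Y. Cheng, N. Mok and S.-T. Yau \cite{ChengYau,MokYau}. That this metric is equivalent to the Teichm\"uller metric was conjectured by Yau and proved by K. Liu, X. Sun and Yau \cite{LSY}; see also S.-K. Yeung \cite{Yeung}. The WP-class universal Teichm\"uller space, on the other hand, is homogeneous. L. Takhtajan and L.-P. Teo \cite{TT} showed that its WP-metric is already Einstein, with constant $-13/(12\pi)$. This followed computations of M. Bowick and S. Rajeev \cite{BR} and of A. Kirillov and D. Yuriev \cite{KY} on quotients of $\operatorname{Diff}(\mathbb S^1)$.

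For bordered surfaces, the Hilbert manifold $\twp(\riem)$ and its WP-metric were constructed by D. Radnell, E. Schippers and W. Staubach \cite{RSS} and by M. Yanagishita \cite{Yan14,Yan17}. Yanagishita also proved that the metric is K\"ahler, with negative Ricci curvature. The subject is surveyed in \cite{SS}. More recently, Y. Luo \cite{Luo} extended the Liouville action and the Grunsky determinant of \cite{TT} to multiply connected plane domains. To our knowledge, the existence of a K\"ahler-Einstein metric has remained open for every bordered surface of negative Euler characteristic.

Neither of the known constructions applies. The modular group of $\riem$ does not act transitively, so symmetry does not force the Einstein equation. Nor is there a volume form on $\twp(\riem)$, and the estimates of Cheng and Yau depend on the dimension.

Our results are as follows. Let $h$ be the WP-metric, let $\lambda=13/(12\pi)$, and let
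\[ Z=\prod_\gamma\prod_{m=2}^\infty\left(1-e^{-m\ell_\gamma}\right) \]
be the value at $2$ of the Selberg zeta function. Here $\gamma$ runs over the oriented primitive closed geodesics, and $\ell_\gamma$ is the length of $\gamma$. We first prove (Theorem \ref{th:index}) that
\[ \Ric(h)=-\lambda h+\ddb\log Z . \]
This is the bordered counterpart, for quadratic differentials, of the local index theorem of P. Zograf and Takhtajan \cite{ZT}. The Ricci curvature turns out to be unbounded, so $h$ is not Einstein. The main result (Theorem \ref{th:main}) is that there is a complete K\"ahler metric $\hke=h+\ddb U$, invariant under the modular group, such that
\[ \Ric(\hke)=-\lambda\hke \qquad\text{and}\qquad \hke(\mu,\mu)\approx\|\mu\|_{\mathrm{WP}}^2+\|\mu\|_{\mathrm{Teich}}^2 . \]
It is unique once the growth of the Fredholm determinant $\det(h^{-1}\hke)$ is prescribed. All Ricci tensors in this paper are absolutely convergent traces, with no regularization.

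The proof has three ingredients. First, Grothendieck's inequality shows that the Hessian of a function which is smooth in the Teichm\"uller norm is of trace class. This gives meaning to the Monge-Amp\`ere equation. Second, Scott's theorem on subgroups of surface groups lets us pass curvature identities from closed surfaces to bordered ones. Third, we prove dimension-free versions of the estimates of Aubin-Yau \cite{Aubin,Yau} and Chern-Lu \cite{Lu}, for a penalized equation which requires no boundary estimates. The ideas of correcting the WP-metric by length functions, and of estimating it by continuation to quasi-Fuchsian space, come from C. McMullen \cite{McMullen}. The use of $-\Ric(h)$ as a comparison metric follows \cite{LSY}.

\subsection{Function spaces and trace class forms}

Throughout, $n>0$ and $2g-2+n>0$. Unless we say otherwise, the positive constants $c$ and $C$, and those implicit in $\approx$ and $O(\cdot)$, depend only on $(g,n)$.

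Let $X=\uhp/\Gamma$ be a bordered surface of type $(g,n)$, where $\uhp$ is the upper half plane, and let $\uhp^*$ be the lower half plane. We use the metric $|dz|^2/y^2$, with area element $d\sigma=dA/y^2$. A Beltrami differential is \emph{harmonic} if it has the form $y^2\overline{\phi(z)}$ with $\phi$ holomorphic. Let $\Omega(X)$ be the Banach space of bounded harmonic differentials, and let $H(X)$ be the Hilbert space of square integrable ones, with $\langle\mu,\nu\rangle=\iint_X\mu\bar\nu\,d\sigma$. These are the spaces $\Omega_{-1,1}$ and $H_{-1,1}$ of \cite{RSS}, where it is shown that $H(X)\subset\Omega(X)$ with bounded inclusion. The operator
\begin{equation}\label{eq:P}
 P\nu(z)=\frac{12}{\pi}\,y^2\iint_\uhp\frac{\nu(\zeta)}{(\bar z-\zeta)^4}\,dA_\zeta
\end{equation}
is the orthogonal projection of $L^2$ onto $H(X)$. It has norm at most $3$ on $L^1$ and on $L^\infty$. Hence the Teichm\"uller norm $\|\mu\|_{\mathrm{Teich}}=\inf\{\|\nu\|_\infty:P\nu=\mu\}$ lies between $\|\mu\|_\infty/3$ and $\|\mu\|_\infty$. Harmonic differentials satisfy the mean value inequality
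\begin{equation}\label{eq:mean}
 |\mu(z)|^p\le C(\varrho)\iint_{B(z,\varrho)}|\mu|^p\,d\sigma,\qquad p=1,2,
\end{equation}
on hyperbolic discs $B(z,\varrho)\subset\uhp$.

If $k$ is a Hilbert inner product and $B$ is a bounded sesquilinear form, then $k^{-1}B$ denotes the operator which represents $B$. We write $|B|$ for its operator norm and $\trn B$ for its trace norm. Whether $\trn B$ is finite does not change when $k$ is replaced by an equivalent inner product. Let $\mathcal B(X)$ be the Banach space of bounded sesquilinear forms on $\Omega(X)$.

\begin{lemma}\label{le:Groth}
Give $H(X)$ a Hilbert norm such that $\|\mu\|_\infty\le M\|\mu\|$. Then the restriction to $H(X)$ of any $B\in\mathcal B(X)$ satisfies $\trn B\le CM^2\|B\|_{\mathcal B(X)}$, with $C$ absolute.
\end{lemma}
\begin{proof}
Extend $B$ to $L^\infty$ as $B(P\cdot,P\cdot)$. Grothendieck's inequality \cite{Pisier} for this form states that
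\[ \sum_i|B(e_i,f_i)|\le C\|B\|_{\mathcal B(X)}\Big\|\sum_i|e_i|^2\Big\|_\infty^{1/2}\Big\|\sum_i|f_i|^2\Big\|_\infty^{1/2} \]
for finite families $(e_i)$ and $(f_i)$. If they are orthonormal, both sums on the right are at most $M^2$, by Bessel's inequality applied to point evaluation. The supremum of the left side over orthonormal families is $\trn B$.
\end{proof}

The lemma is analogous to Goodman's theorem on abstract Wiener spaces \cite{Kuo}.

\section{The WP-metric in harmonic coordinates}

\subsection{Charts and the reduced Teichm\"uller space}

The space $\twp(\riem)$ consists of the Teichm\"uller classes $[\riem,f,X]$, taken rel boundary, which have a representative with square integrable dilatation. We recall the following from \cite{RSS,Yan14}; see also \cite{SS}. The tangent space at $p=[\riem,f,X]$ is $H(X)$, and on it $h=\langle\cdot,\cdot\rangle$. The Bers embedding based at $p$ maps $\twp(\riem)$ biholomorphically onto an open subset of a Hilbert space. If $f_\mu$ has dilatation $\mu$, then by the Ahlfors-Weill theorem the map
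\[ \mu\longmapsto[\riem,f_\mu\circ f,f_\mu(X)],\qquad \mu\in H(X),\quad\|\mu\|_\infty<1, \]
inverts this embedding up to a linear isomorphism. We call it the \emph{chart at $p$}.

The modular group consists of the classes of quasiconformal self-maps of $\riem$ with WP-class boundary values. It acts by biholomorphic isometries, and two points lie in the same orbit exactly when their surfaces are conformally equivalent. The word \emph{invariant} refers to this action.

Dropping the requirement that homotopies fix the boundary gives a surjection onto the reduced Teichm\"uller space $T^\#$, a real analytic manifold of dimension $N=6g-6+3n$. We regard functions on $T^\#$ as functions on $\twp(\riem)$. The invariant functions are those defined on the moduli orbifold $\mathcal M$, the quotient of $T^\#$ by the mapping class group.

Let $x_1,\dots,x_N$ be real analytic local coordinates on $T^\#$. In the chart at $p$ they extend to real analytic functions near $0\in\Omega(X)$. Their differentials are $\partial x_a(\mu)=\iint_X\mu\phi_a$, where the $\phi_a$ form a real basis of the holomorphic quadratic differentials which are real along the border \cite{Earle}. The $\phi_a$ are square integrable. They are independent over $\mathbb C$, as one sees by taking real and imaginary parts along the border. So there are $v_b\in H(X)$ with
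\begin{equation}\label{eq:dual}
 \partial x_a(v_b)=\delta_{ab}.
\end{equation}
In particular the projection to $T^\#$ is a submersion, and the $v_b$ can be chosen smoothly along a local section.

We treat the complex Hessian $\ddb u(\alpha,\beta)=\partial_\alpha\bar\partial_\beta u$ as a sesquilinear form. For a smooth function $u$ on $T^\#$,
\begin{equation}\label{eq:chain}
 \ddb u=\sum_a u_a\,\ddb x_a+\sum_{a,b}u_{ab}\,\partial x_a\otimes\bar\partial x_b .
\end{equation}
By Lemma \ref{le:Groth} this form is of trace class, and it varies smoothly in the trace norm. As a form on $H(X)$, it depends only on the image of $p$ in $T^\#$.

\subsection{A trace class expansion of the metric}

We now show that in every chart, $h$ is constant modulo the trace class.

\begin{theorem}\label{th:expansion}
There is a $\mathcal B(X)$-valued function $\mathbf k(\mu,\nu)$, defined for $\mu,\nu\in H(X)$ with $\|\mu\|_\infty,\|\nu\|_\infty<1/4$, holomorphic in $\mu$ and antiholomorphic in $\nu$, such that
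\[ \|\mathbf k(\mu,\nu)\|_{\mathcal B(X)}\le C\|\mu\|_2\|\nu\|_2 \]
and such that the WP-metric at the point $\mu$ of the chart is $\langle\cdot,\cdot\rangle+\mathbf k(\mu,\mu)$.
\end{theorem}
\begin{proof}
Let $\mu,\nu\in\Omega(X)$ have norm less than $1/2$, and put $\nu^*(\zeta)=\overline{\nu(\bar\zeta)}$. Let $w=w^{\mu,\nu}$ be the quasiconformal map fixing $0,1,\infty$ with dilatation $\mu$ on $\uhp$ and $\nu^*$ on $\uhp^*$. For $\alpha,\beta\in H(X)$ define
\begin{equation}\label{eq:kernel}
\begin{split}
 \kappa_{\mu,\nu}(z,\zeta)&=\frac{12}{\pi}\,\frac{w_z(z)^2\,w_z(\zeta)^2}{(w(z)-w(\zeta))^4},\\
 \mathbf h(\mu,\nu)(\alpha,\beta)&=\iint_{\uhp/\Gamma}\iint_{\uhp^*}\alpha(z)\beta^*(\zeta)\kappa_{\mu,\nu}(z,\zeta)\,dA_\zeta\,dA_z .
\end{split}
\end{equation}
The integrand is invariant under the diagonal action of $\Gamma$, so the quotient may be taken in either variable.

We have $|w_z(z)|\,|\operatorname{Im}z|\le C\operatorname{dist}(w(z),w(\mathbb R))$. Indeed, affine changes of variable reduce this to $z=\pm i$. There it follows from the compactness of normalized quasiconformal maps and the Schauder estimates, since a bounded harmonic differential has locally bounded derivatives. Substituting $w(\zeta)$ for $\zeta$, we obtain
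\begin{equation}\label{eq:Schur}
 \iint_{\uhp^*}|\kappa_{\mu,\nu}(z,\zeta)|\,dA_\zeta\le\frac{C|w_z(z)|^2}{\operatorname{dist}(w(z),w(\mathbb R))^2}\le\frac{C}{y^2},
\end{equation}
and the same holds with the variables exchanged. By the Cauchy-Schwarz inequality, \eqref{eq:kernel} converges absolutely and is at most $C\|\alpha\|_2\|\beta\|_2$. The kernel is holomorphic in $(\mu,\bar\nu)$, so $\mathbf h$ is too, by Morera's theorem. Cauchy's estimate then gives
\begin{equation}\label{eq:Cauchy}
 \left|\partial_{\alpha'}\bar\partial_{\beta'}\mathbf h(\mu,\nu)(\alpha,\beta)\right|\le C\|\alpha'\|_\infty\|\beta'\|_\infty\|\alpha\|_2\|\beta\|_2
\end{equation}
for $\alpha',\beta'\in\Omega(X)$ and $\|\mu\|_\infty,\|\nu\|_\infty<1/4$.

Suppose that $\nu=\mu\in H(X)$. The tangent vector $\alpha$ at $\mu$ is represented on $f_\mu(X)$ by the differential $\alpha^w$ defined by $(\alpha^w\circ w)\operatorname{Jac}(w)=\alpha w_z^2$. By \eqref{eq:P} and a change of variables, $\mathbf h(\mu,\mu)(\alpha,\beta)=\langle P\alpha^w,P\beta^w\rangle$. Thus $\mathbf h(\mu,\mu)$ is the WP-metric.

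Suppose next that $\nu=0$. Then $-\frac12\iint_\uhp\alpha(z)\kappa_{\mu,0}(z,\zeta)\,dA_z$ is the derivative, in the direction $\alpha$, of the Schwarzian of $w|_{\uhp^*}$ \cite{Nag}. By the Ahlfors-Weill theorem this Schwarzian is linear in the harmonic differential $\mu$. Using conjugate symmetry as well, we get
\begin{equation}\label{eq:normal}
 \mathbf h(\mu,0)=\mathbf h(0,\nu)=\langle\cdot,\cdot\rangle .
\end{equation}
In particular the first derivatives of $h$ vanish at the centre of every chart, which recovers the fact that $h$ is K\"ahler.

Now let all six differentials in \eqref{eq:Cauchy} lie in $H(X)$. Since $h$ is K\"ahler, the derivative there is symmetric in $\alpha,\alpha'$ and in $\beta,\beta'$ when $\nu=\mu$. A holomorphic function of $(\mu,\bar\nu)$ which vanishes for $\nu=\mu$ vanishes identically, so the symmetry holds for all $\mu,\nu$. Together with \eqref{eq:normal}, it yields
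\[ \mathbf h(\mu,\nu)(\alpha,\beta)-\langle\alpha,\beta\rangle=\int_0^1\!\!\int_0^1(\partial_\alpha\bar\partial_\beta\mathbf h)(s\mu,t\nu)(\mu,\nu)\,ds\,dt . \]
The right side is defined for all $\alpha,\beta\in\Omega(X)$, and we take it as the definition of $\mathbf k(\mu,\nu)(\alpha,\beta)$. The required bound is \eqref{eq:Cauchy}.
\end{proof}

\begin{definition}
A \emph{trace class metric} on $\twp(\riem)$ is a K\"ahler metric $k$ which induces the Hilbert topology on each tangent space, and for which $k-h$ is of trace class and smooth in the trace norm.
\end{definition}

The curvature of $k$ is $R^k(\alpha,\beta,\mu,\nu)=-k(\bar\partial_\beta(k^{-1}\partial_\alpha k)\mu,\nu)$. By Theorem \ref{th:expansion} and Lemma \ref{le:Groth}, a trace class metric is locally a constant form plus a smooth family of trace class forms. Therefore $R^k(\alpha,\beta,\cdot,\cdot)$ is of trace class, and the series
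\[ \Ric(k)(\alpha,\beta)=\sum_iR^k(\alpha,\beta,e_i,e_i) \]
converges absolutely for every $k$-orthonormal basis $(e_i)$. The formula for the derivative of a Fredholm determinant shows that, for any two trace class metrics,
\begin{equation}\label{eq:Ricdiff}
 \Ric(k')=\Ric(k)-\ddb\log\det(k^{-1}k').
\end{equation}

\subsection{Length functions and the Selberg zeta function}

Write $\log Z=\sum_\gamma f(\ell_\gamma)$, where $f(L)=\sum_{m\ge2}\log(1-e^{-mL})$. Although $\log Z$ is unbounded on $\mathcal M$, its complex Hessian obeys uniform bounds.

\begin{proposition}\label{pr:lengths}
On the ball $\|\mu\|_\infty\le1/8$ of $\Omega(X)$, the following are bounded independently of $X$ and of the closed geodesic $\gamma$:
\begin{enumerate}
\item the derivatives of $\log\ell_\gamma$ of orders one to four;
\item the $\mathcal B(X)$-valued functions $\ddb(1/\ell_\gamma)$ and $\ddb\log Z$, together with their first two derivatives.
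\end{enumerate}
\end{proposition}
\begin{proof}
Normalize so that $\gamma$ corresponds to $z\mapsto e^\ell z$. The map $w=w^{\mu,\nu}$ conjugates this to $z\mapsto e^Lz$. Here $L=L(\mu,\nu)$ is holomorphic in $(\mu,\bar\nu)$ on the product of the unit balls, $\operatorname{Re}L>0$, and $L(\mu,\mu)=\ell_\gamma(\mu)$. For $\|\mu\|_\infty,\|\nu\|_\infty\le1/4$ the Schwarz lemma gives $|L-\ell|\le|L+\ell|/4$, whence
\begin{equation}\label{eq:sector}
 \operatorname{Re}L\ge\tfrac35\ell,\qquad|L|\le\tfrac53\ell,\qquad|\arg L|\le\pi/3 .
\end{equation}
So $\log(L/\ell)$ is bounded, and (1) follows from Cauchy's estimates.

For a function $a(\mu,\nu)$ put $a^\square=a(\mu,\nu)-a(\mu,0)-a(0,\nu)+a(0,0)$. If $a$ is holomorphic in $(\mu,\bar\nu)$, then $a(\mu,\mu)$ and $a^\square(\mu,\mu)$ have the same complex Hessian. For (2) it therefore suffices to bound $(1/L)^\square$ and $\sum_\gamma|f(L_\gamma)^\square|$ when $\|\mu\|_\infty,\|\nu\|_\infty\le1/5$.

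The map $W(\xi)=L^{-1}\log w(e^{\ell\xi})$ commutes with $\xi\mapsto\xi+1$. So $Q(e^{2\pi i\xi})=e^{2\pi iW(\xi)}$ defines a $5/3$-quasiconformal map fixing $0$ and $\infty$. With $q=e^{-2\pi^2/\ell}$, it satisfies $Q(q^2t)=e^{-4\pi^2/L}Q(t)$. Its dilatation on $\{q<|t|<1\}$ is determined by $\mu$, and on $\{q^2<|t|<q\}$ by $\nu$. Let $m_+(\mu)$ and $m_-(\nu)$ be the moduli of the images of these annuli, where the modulus of a round annulus is the logarithm of the ratio of its radii. The oscillation of $\log|Q|$ on any circle centred at $0$ is bounded by an absolute constant. Comparison with round annuli therefore gives
\[ m_+(\mu)+m_-(\nu)=\log\frac{|Q(1)|}{|Q(q^2)|}+O(1)=4\pi^2\operatorname{Re}\frac1L+O(1). \]
The operation $\square$ annihilates the left side. So $\operatorname{Re}(1/L)^\square$ is bounded, and the Borel-Carath\'eodory inequality bounds $(1/L)^\square$ on the smaller balls.

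The closed geodesics of $X$ lie in its convex core, whose double is a closed hyperbolic surface of genus $2g+n-1$. By the collar theorem and \cite[Lemma 6.6.4]{Buser}, at most $C$ primitive ones have length at most $2\operatorname{arsinh}1$, and at most $Ce^T$ have length at most $T$. For those of the first kind, the transformation law of the Dedekind eta function gives
\[ f(L)=-\frac{\pi^2}{6L}-\frac32\log L+O(1) \]
in the sector \eqref{eq:sector} (compare \cite{Wol87}). Hence $f(L)^\square$ is bounded. For the remaining geodesics $|f(L)|\le Ce^{-6\ell/5}$, and the sum of these terms is bounded.
\end{proof}

\section{The Ricci curvature of the WP-metric}

\subsection{A local index theorem}

Let $G=2(2-\Delta)^{-1}$, where $\Delta=y^2(\partial_x^2+\partial_y^2)$. On bounded functions on $\uhp$ it is given by a positive symmetric kernel of total mass one. It induces a positive operator on $L^2(X)$.

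\begin{theorem}\label{th:index}
At every point of $\twp(\riem)$ we have
\begin{align}
 -R^h(\alpha,\beta,\mu,\nu)&=\iint_X\alpha\left(\bar\beta\,G(\mu\bar\nu)+\bar\nu\,G(\mu\bar\beta)\right)d\sigma,\label{eq:TW}\\
 \Ric(h)&=-\lambda h+\ddb\log Z.\label{eq:index}
\end{align}
\end{theorem}

For closed surfaces of genus at least two, both formulas are known. The first is due to Tromba \cite{Tromba} and Wolpert \cite{Wol86}. The second is the theorem of Zograf and Takhtajan \cite{ZT} for quadratic differentials, combined with the fact that the determinant of the corresponding Laplacian is a constant multiple of $Z$ \cite{DP,Sarnak}. We deduce the bordered case from the closed one. The curvature of $\twp(\riem)$ was already studied in \cite{Yan17}; we include \eqref{eq:TW} because the same argument gives it in the form which we need.

\begin{proof}
In this proof constants may depend on $X$ and on the differentials. Let $X_0=\uhp/\Gamma_0$ be the double of the convex core of $X$, with $\Gamma\subset\Gamma_0$. By Scott's theorem \cite{Scott}, a finitely generated subgroup of a surface group is an intersection of subgroups of finite index. So there are subgroups $\Gamma_0\supset\Gamma_1\supset\cdots$ of finite index whose intersection is $\Gamma$. The surfaces $X_j=\uhp/\Gamma_j$ are closed.

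Since $P$ is bounded on $L^1$, the integrable elements of $H(X)$ are dense. By continuity we may assume that $\alpha,\beta,\mu,\nu$ are integrable. Put
\[ \alpha_j=\sum_{\gamma\in\Gamma\backslash\Gamma_j}(\alpha\circ\gamma)\,\overline{\gamma'}/\gamma'\in H(X_j), \]
and define $\beta_j,\mu_j,\nu_j$ in the same way. Applying \eqref{eq:mean} with $\varrho$ the injectivity radius of $X_0$ gives $\sum_{\Gamma\backslash\Gamma_0}|\alpha\circ\gamma|\le C\|\alpha\|_1$. Thus $\alpha_j\to\alpha$ boundedly and pointwise on $\uhp$, and hence locally uniformly.

Each term in the two formulas can be written as $\iint_X\alpha T\,d\sigma$. The corresponding term on $X_j$ unfolds as
\[ \iint_{X_j}\alpha_jT_j\,d\sigma=\iint_X\alpha T_j\,d\sigma . \]
So it is enough to check, term by term, that $T_j\to T$ boundedly and pointwise. For $h(\alpha,\beta)$ and for the right side of \eqref{eq:TW} this is immediate.

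\emph{The curvature.} Formula \eqref{eq:kernel} also holds on closed surfaces. For the left side of \eqref{eq:TW} it gives
\[ T(z)=\partial_s\bar\partial_t\Big|_{s=t=0}\;y^2\iint_{\uhp^*}\beta^*(\zeta)\kappa_{s\mu,t\nu}(z,\zeta)\,dA_\zeta . \]
For fixed small $s,t$, the maps $w_j=w^{s\mu_j,t\nu_j}$ converge to $w^{s\mu,t\nu}$ locally uniformly, and locally in $C^1$ off $\mathbb R$. After the substitution $\zeta'=w_j(\zeta)$ the integrals converge by dominated convergence, since a quasicircle has zero area. The expressions being differentiated are uniformly bounded by \eqref{eq:Schur}. Cauchy's formula in $s$ and $\bar t$ now gives the claim. This proves \eqref{eq:TW}.

\emph{The Ricci tensor.} For an orthonormal basis $(e_i)$ of $H(X)$, let
\[ \mathcal K(\zeta,z)=\sum_ie_i(\zeta)\overline{e_i(z)}=\frac{12}{\pi}(\operatorname{Im}\zeta)^2(\operatorname{Im}z)^2\sum_{\gamma\in\Gamma}\frac{\gamma'(z)^2}{(\bar\zeta-\gamma z)^4} \]
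be the reproducing kernel, and let $K(z)=\mathcal K(z,z)$. By \eqref{eq:TW}, the function $T$ for $-\Ric(h)(\alpha,\beta)$ is
\[ T(z)=\overline{\beta(z)}\,G(K)(z)+G\big(\mathcal K(\cdot,z)\bar\beta\big)(z). \]
The terms of the series for $\mathcal K$ have modulus $\frac3{4\pi}\cosh^{-4}(d(\zeta,\gamma z)/2)$. The sum of these over all of $\Gamma_0$ is uniformly bounded. Hence $\mathcal K_j\to\mathcal K$ boundedly and pointwise, and the same follows for $T_j$.

\emph{The zeta function.} Let $\gamma(z)=e^\ell z$. Gardiner's formula for the variation of length gives $\partial_\alpha L(0,\nu)=\frac1\pi\iint_{\uhp/\langle\gamma\rangle}\alpha\,(w'/w)^2\,dA$, where $w=w^{0,\nu}$. The Ahlfors-Bers formula for the variation of $w$ then yields
\begin{align}
 \partial\ell_\gamma(\alpha)&=\frac1\pi\iint_{\uhp/\langle\gamma\rangle}\frac{\alpha(z)}{z^2}\,dA,\label{eq:Gardiner}\\
 \ddb\ell_\gamma(\alpha,\beta)&=-\frac2{\pi^2}\iint_{\uhp/\langle\gamma\rangle}\iint_{\uhp^*}\frac{\alpha(z)\beta^*(\zeta)}{z\zeta(\zeta-z)^2}\,dA_\zeta\,dA_z .\notag
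\end{align}
Thus $\ddb(f\circ\ell_\gamma)(\alpha,\beta)=\iint_{\uhp/\langle\gamma\rangle}\alpha T^\gamma\,d\sigma$, where
\[ T^\gamma(z)=\frac{y^2}{\pi z^2}\left(f''(\ell)\,\overline{\partial\ell_\gamma(\beta)}-\frac{2z}{\pi}f'(\ell)\iint_{\uhp^*}\frac{\beta^*(\zeta)}{\zeta(\zeta-z)^2}\,dA_\zeta\right). \]
Define $T^\gamma$ for other hyperbolic $\gamma$ by conjugation. The series for $\log Z$ may be differentiated term by term, by \eqref{eq:sector}. Hence the function for $\ddb\log Z(\alpha,\beta)$ is $T=\sum T^\gamma$, summed over the primitive elements of $\Gamma$.

With $\theta=\arg z$, the last integral is at most $C|z|^{-1}(1-\log\sin\theta)$. Also $1/\sin\theta=\cosh d_\gamma(z)$, where $d_\gamma$ is the distance to the axis of $\gamma$. So, uniformly in $j$,
\begin{equation}\label{eq:majorant}
 |T_j^\gamma(z)|\le Ce^{-3\ell_\gamma/2}\cosh^{-3/2}d_\gamma(z).
\end{equation}
The function $\cosh^{-3/2}d_\gamma$ varies by a bounded factor on discs of fixed radius. Its sum over a primitive conjugacy class of $\Gamma_0$ is therefore at most
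\[ C\iint_{\uhp/\langle\gamma\rangle}\sin^{3/2}\theta\,d\sigma\le C\ell_\gamma . \]
Consequently the right side of \eqref{eq:majorant}, summed over all primitive $\gamma\in\Gamma_0$, is bounded uniformly in $z$.

The primitive elements of $\Gamma_j$ are the elements $\gamma^{m_j}$, where $\gamma$ is primitive in $\Gamma_0$ and $m_j\ge1$ is minimal with $\gamma^{m_j}\in\Gamma_j$. The majorant for $\gamma$ also serves for $\gamma^{m_j}$. If a positive power of $\gamma$ lies in $\Gamma$, then $\gamma^{m_j}$ is eventually a fixed primitive element of $\Gamma$, and its term converges to the corresponding term of $T$. Otherwise $m_j\to\infty$ and the term tends to zero. Dominated convergence gives $T_j\to T$, and \eqref{eq:index} follows.
\end{proof}

\subsection{Estimates near short geodesics}

Call an unoriented primitive closed geodesic \emph{short} if its length is less than a small constant $\ell_0=\ell_0(g,n)$, to be fixed below. There are at most $C$ of these. Define a Hilbert norm on $H(X)$ by
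\[ \|\mu\|_*^2=\|\mu\|_2^2+\sum_{\gamma\text{ short}}|a_\gamma(\mu)|^2,\qquad a_\gamma=2\,\partial\log\ell_\gamma . \]

\begin{theorem}\label{th:Ricbound}
If $\ell_0$ is small enough, then
\begin{gather}
 -\Ric(h)(\mu,\mu)\ge\frac54\sum_{\gamma\ \mathrm{short}}|\partial\log\ell_\gamma(\mu)|^2,\label{eq:fivefourths}\\
 -\Ric(h)(\mu,\mu)\approx\|\mu\|_*^2\approx\|\mu\|_2^2+\|\mu\|_\infty^2.\label{eq:Riccomp}
\end{gather}
The Ricci curvature of $h$ is unbounded. In particular $h$ is not Einstein.
\end{theorem}

It will be essential that the constant in \eqref{eq:fivefourths} is larger than one.

The proof requires a lemma on collars. Let $\gamma$ be short, of length $\ell$. We express differentials in the coordinate $\log z=s+i\theta$ on $\uhp/\langle\gamma\rangle$, and put $\mathcal C_\gamma=\{\sin\theta\ge\ell\}$. By the collar theorem \cite{Buser}, these sets embed disjointly in $X$. The injectivity radius is bounded below by an absolute constant on their boundaries, and by a constant depending on $\ell_0$ outside them. Let $e_\gamma=P(1_{\mathcal C_\gamma}\sin^2\theta)$.

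\begin{lemma}\label{le:collar}
With absolute constants, the following hold for short geodesics $\gamma,\gamma'$ and $\mu\in H(X)$.
\begin{enumerate}
\item $|\mu-a_\gamma(\mu)\sin^2\theta|\le C\max_{\partial\mathcal C_\gamma}|\mu|\le C\|\mu\|_2$ on $\mathcal C_\gamma$.
\item $\int_0^\ell|\mu|^2\,ds\ge\ell\,|a_\gamma(\mu)|^2\sin^4\theta$. In particular $|a_\gamma(\mu)|^2\le C\|\mu\|_2^2/\ell$.
\item $\|e_\gamma\|_2^2\le\pi\ell/2$ and $a_\gamma(e_{\gamma'})=\delta_{\gamma\gamma'}+O(\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a bounded differential $\nu$, formula \eqref{eq:Gardiner} reads
\begin{equation}\label{eq:a}
 a_\gamma(P\nu)=\frac2{\pi\ell}\int_0^\pi\!\!\int_0^\ell\nu\,ds\,d\theta,
\end{equation}
because $\nu-P\nu$ is infinitesimally trivial. Write $\mu=\sin^2\theta\,\bar\phi$ with $\phi$ holomorphic. By \eqref{eq:a}, $a_\gamma(\mu)$ is the constant Fourier coefficient of $\bar\phi$. This gives (2).

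Let $m=\max_{\partial\mathcal C_\gamma}|\mu|$, and let $d$ be the Euclidean distance to $\partial\mathcal C_\gamma$. The maximum principle gives $|\phi|\le m/\ell^2$ on $\mathcal C_\gamma$. Using this for $d\le\ell$, and Cauchy's estimates for the Fourier coefficients for $d\ge\ell$, we get
\[ |\bar\phi-a_\gamma(\mu)|\le Cm\ell^{-2}e^{-2\pi d/\ell}. \]
Since $\sin\theta\le\ell+d$, the first inequality in (1) follows. The second is \eqref{eq:mean}.

The first claim in (3) holds because $P$ is an orthogonal projection. The second follows from \eqref{eq:a}, since the complement of $\mathcal C_\gamma$ in $\uhp/\langle\gamma\rangle$ has Euclidean area $O(\ell^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Ricbound}]
Put $\tau=-\Ric(h)(\mu,\mu)$. Since $G$ is a positive operator, \eqref{eq:TW} gives
\begin{equation}\label{eq:firstterm}
 \tau\ge\iint_X|\mu|^2\,G(K)\,d\sigma .
\end{equation}
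Moreover $K\ge|e|^2/\|e\|_2^2$ for every non-zero $e\in H(X)$. Taking $e=e_\gamma$ and using Lemma \ref{le:collar}, we get
\[ K\ge\frac2{\pi\ell}\left(\sin^4\theta-C\sqrt\ell\right) \]
where $\sin\theta\ge\ell$. Elsewhere the right side is negative, so this holds on all of $\uhp$. Now $(2-\Delta)\sin^2\theta=4\sin^4\theta$, so $G(\sin^4\theta)=\frac12\sin^2\theta$. Hence $G(K)\ge(\sin^2\theta-C\sqrt\ell)_+/(\pi\ell)$. By Lemma \ref{le:collar}(2),
\[ \iint_{\mathcal C_\gamma}|\mu|^2G(K)\,d\sigma\ge\frac{|a_\gamma(\mu)|^2}{\pi}\int_0^\pi(\sin^2\theta-C\sqrt\ell)_+\sin^2\theta\,d\theta\ge\left(\frac38-C\sqrt\ell\right)|a_\gamma(\mu)|^2 . \]
Fix $\ell_0$ so that the last bracket is at least $5/16$, and so that $|\det(a_\gamma(e_{\gamma'}))|\ge1/2$. Summing over the collars proves \eqref{eq:fivefourths}.

Let $m$ be the supremum of $|\mu|$ outside the collars. By \eqref{eq:mean} and Lemma \ref{le:collar}(1),
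\[ m\le C\|\mu\|_2,\qquad|a_\gamma(\mu)|\le\|\mu\|_\infty\le Cm+\sum_{\gamma'}|a_{\gamma'}(\mu)| . \]
This proves the second comparison in \eqref{eq:Riccomp}. The bound $\tau\le C\|\mu\|_*^2$ then follows from \eqref{eq:index} and Proposition \ref{pr:lengths}.

For the reverse bound, use $K\ge|\mu|^2/\|\mu\|_2^2$ in \eqref{eq:firstterm}. Restrict both integrations to an embedded disc of fixed radius about a point outside the collars where $|\mu|\ge m/2$. The kernel of $G$ is bounded below there, so \eqref{eq:mean} gives $\tau\ge cm^4/\|\mu\|_2^2$. Together with \eqref{eq:index} and \eqref{eq:fivefourths}, this yields
\[ \lambda\|\mu\|_2^2\le\tau+C\|\mu\|_\infty^2\le C\tau+Cm^2\le C\tau+C\sqrt\tau\,\|\mu\|_2 . \]
So $\|\mu\|_2^2\le C\tau$, and \eqref{eq:fivefourths} gives $\|\mu\|_*^2\le C\tau$. Finally, for $\mu=e_\gamma$ we have $\tau/\|\mu\|_2^2\ge c/\ell_\gamma$, which is unbounded on $\mathcal M$.
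\end{proof}

\section{The K\"ahler-Einstein metric}

\subsection{A complete reference metric}

We first construct a metric which is Einstein up to a bounded potential. Let $\ell_1<\ell_0$ be another small constant. Choose a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le-\log\ell_1$ and $\chi'(s)=1$ for large $s$. Define
\[ S=\sum_{\gamma\text{ short}}\chi(-\log\ell_\gamma),\qquad\hat h=h+\lambda^{-1}\ddb(S-\log Z). \]
The function $S$ is smooth and invariant, and $S=\sum_{\gamma\text{ short}}\log(1/\ell_\gamma)+O(1)$. By \eqref{eq:index},
\begin{equation}\label{eq:hhat}
 \lambda\hat h=-\Ric(h)+\ddb S .
\end{equation}
From now on the norms $|\cdot|$ and $\trn\cdot$ refer to $\hat h$, and $\hat R$ is its curvature.

\begin{proposition}\label{pr:reference}
If $\ell_1$ is small enough, then $\hat h$ is a complete invariant trace class metric with the following properties.
\begin{enumerate}
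\item $\hat h(\mu,\mu)\approx\|\mu\|_*^2$.
\item On the ball $\|\mu\|_*\le c$ of any chart, $\hat h$ is within a factor $2$ of its value at the centre.
\item $\trn{\hat R(v,v,\cdot,\cdot)}\le C|v|^2$.
\item The function $F=S-\log\det(h^{-1}\hat h)$ satisfies $|F|+|\partial F|+|\ddb F|\le C$.
\item There is a smooth proper $\Phi:\mathcal M\to[0,\infty)$ with $|\partial\Phi|+\trn{\ddb\Phi}\le C$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\ddb\log\ell=|\partial\log\ell|^2-\ell\,\ddb(1/\ell)$. Since $\chi''\ge0$ and $0\le\chi'\le1$, Proposition \ref{pr:lengths} gives
\[ \ddb S(\mu,\mu)\ge-\sum_{\gamma\text{ short}}|\partial\log\ell_\gamma(\mu)|^2-C\ell_1\|\mu\|_\infty^2, \]
with $C$ independent of $\ell_1$. By \eqref{eq:hhat} and \eqref{eq:fivefourths},
\[ \lambda\hat h(\mu,\mu)\ge-\tfrac15\Ric(h)(\mu,\mu)-C\ell_1\|\mu\|_\infty^2 . \]
By \eqref{eq:Riccomp} we may fix $\ell_1$ so that this is at least $c\|\mu\|_*^2$. The upper bound in (1) follows from Proposition \ref{pr:lengths}.

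By Theorem \ref{th:expansion} and Proposition \ref{pr:lengths}, $\hat h-\langle\cdot,\cdot\rangle$ is a $\mathcal B(X)$-valued function on a ball $\|\mu\|_*\le c$ of the chart, uniformly bounded together with its first two derivatives. Lemma \ref{le:Groth}, applied to the norm $\|\cdot\|_*$, turns these into uniform bounds in the trace norm. This proves (3), and also (2) after $c$ is decreased. The image of the closed ball is closed in $\twp(\riem)$, as the Bers embedding shows. So by (2) it contains a metric ball of uniform radius. Every Cauchy sequence thus ends up in one such ball, where it converges. Hence $\hat h$ is complete.

Let $h_*$ be the inner product of $\|\cdot\|_*$. By the bounds just proved, the eigenvalues $q_i$ of $h_*^{-1}\hat h$ satisfy $q_i\approx1$ and $\sum|q_i-1|\le C$. So $\det(h_*^{-1}\hat h)\approx1$. Next, $\det(h^{-1}h_*)=\det(I+\mathcal G)$, where $\mathcal G$ is the Gram matrix of the functionals $a_\gamma$ with respect to $h$. Hadamard's inequality, the Cauchy-Schwarz inequality in the exterior power, and Lemma \ref{le:collar} give
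\[ \frac{c}{\prod\ell_\gamma}\le\frac{|\det(a_\gamma(e_{\gamma'}))|^2}{\prod\|e_\gamma\|_2^2}\le\det\mathcal G\le\det(I+\mathcal G)\le\frac{C}{\prod\ell_\gamma}. \]
Therefore $F$ is bounded. So is $\ddb F=\ddb S+\Ric(\hat h)-\Ric(h)$, by (3) and \eqref{eq:Riccomp}. Now a smooth function $\varphi$ on a plane disc $|t|\le\varrho$ satisfies
\begin{equation}\label{eq:disc}
 |\varphi_t(0)|\le C\left(\varrho^{-1}\sup|\varphi|+\varrho\sup|\varphi_{t\bar t}|\right)
\end{equation}
by \cite[Theorem 3.9]{GT}. Applying this on complex lines in the balls of (2) bounds $\partial F$.

For (5), take $\Phi=S+\log(1+\ell_\partial)$, where $\ell_\partial$ is the total length of the boundary of the convex core. On a sublevel set the systole is bounded below and $\ell_\partial$ is bounded above, so $\Phi$ is proper by the Mumford-Bers compactness theorem. The bounds follow from Proposition \ref{pr:lengths}(1) and Lemma \ref{le:Groth}.
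\end{proof}

For a function $u$ on $T^\#$ put $h_u=\hat h+\ddb u$. We will solve the Monge-Amp\`ere equation
\begin{equation}\label{eq:MA}
 \log\det(\hat h^{-1}h_u)=\lambda u+F,\qquad h_u>0 .
\end{equation}
To avoid orbifold points we work on the manifold $\mathcal M'$ obtained by dividing $T^\#$ by a torsion-free normal subgroup of finite index in the mapping class group.

\subsection{A priori estimates}

The equation is approximated on relatively compact sets, with a penalty term which forces the solution to vanish to third order at the boundary. For small $\varepsilon>0$ put
\[ r=\varepsilon^{-1}-\varepsilon^3\Phi,\qquad D_\varepsilon=\{r>0\}\subset\mathcal M',\qquad F_\varepsilon=\eta(\varepsilon^4\Phi)F . \]
Here $\eta$ is a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. By Proposition \ref{pr:reference}, on $D_\varepsilon$ we have
\begin{equation}\label{eq:r}
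 |\partial r|\le C\varepsilon^3,\quad\trn{\ddb r^2}\le C\varepsilon^2,\quad\trn{\ddb r^3}\le C\varepsilon^2r,\quad|\ddb F_\varepsilon|\le C .
\end{equation}
Also $r\ge1/(2\varepsilon)$ on the support of $F_\varepsilon$, so $|F_\varepsilon|\le\min(r,\lambda r^2)$ when $\varepsilon$ is small. For $0\le t\le1$, consider the equation
\begin{equation}\label{eq:pen}
 \log\det(\hat h^{-1}h_u)=(\lambda+r^{-2})u+tF_\varepsilon,\qquad h_u>0\quad\text{on }D_\varepsilon .
\end{equation}

\begin{theorem}\label{th:apriori}
There are $C$ and $\varepsilon_0$, depending only on $(g,n)$, with the following property. Let $\varepsilon<\varepsilon_0$, and let $u$ be a smooth solution of \eqref{eq:pen} such that $u\to0$ and $|\ddb u|\to0$ as $r\to0$. Then
\[ |u|\le C\min(1,r^3)\qquad\text{and}\qquad C^{-1}\hat h\le h_u\le C\hat h . \]
\end{theorem}
\begin{proof}
Denote either side of \eqref{eq:pen} by $J$. An extremum on $D_\varepsilon$ lifts to an extremum on $\twp(\riem)$, where the complex Hessian has the usual sign.

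\emph{Step 1: bounds for $u$.} At a positive maximum of $u$ we have $J\le0$, and at a negative minimum $J\ge0$. Hence $\lambda|u|\le\sup|F|$. If $u-r^2$ had a positive maximum, then at that point
\[ 1\le\lambda r^2+1-|F_\varepsilon|\le J\le\tr(\hat h^{-1}\ddb r^2)\le C\varepsilon^2, \]
which is impossible. At a negative minimum of $u+r^2$ we would likewise have
\[ -1\ge J\ge\log\det(I-\hat h^{-1}\ddb r^2)\ge-C\varepsilon^2 . \]
So $|u|\le r^2$, and therefore $|J|\le C$.

\emph{Step 2: the Hessian of $J$.} Let $M=1+\sup|\ddb u|$, which is finite by hypothesis. Given a point $p$, apply \eqref{eq:disc} on complex discs of radius $c\min(1,r(p))$ in the chart at $p$. On such a disc $r\approx r(p)$ and $|u|\le C\min(1,r(p)^2)$. We obtain $|\partial u|\le CMr$.

The function $\varphi=u/r^2$ thus satisfies $|\varphi|\le1$ and $|\partial\varphi|\le CM/r$. By the product rule $r^2\ddb\varphi=\ddb u+E$, where
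\[ E=-\varphi\,\ddb r^2-\partial r^2\otimes\bar\partial\varphi-\partial\varphi\otimes\bar\partial r^2 . \]
Using \eqref{eq:r}, we conclude that
\begin{equation}\label{eq:HessJ}
 \ddb J=\lambda\,\ddb u+r^{-2}(\ddb u+E)+t\,\ddb F_\varepsilon,\qquad|E|\le C\varepsilon^2M .
\end{equation}

\emph{Step 3: the maximum principle for eigenvalues.} Let $\Lambda_+$ and $\Lambda_-$ be the operator norms of $\hat h^{-1}h_u$ and of its inverse. These are continuous functions on $D_\varepsilon$ which tend to $1$ at the boundary. Since $\ddb u$ is compact, at each point there is an $\hat h$-orthonormal basis $(e_i)$ of eigenvectors of $\hat h^{-1}h_u$. Let $q_i$ be the eigenvalues.

Fix a sign $s=\pm1$ and a constant $A$, to be chosen below. Suppose that $\log\Lambda_s-Au$ has a maximum at a point $p$ where $\Lambda_s(p)\ge2$. Number the eigenvalues at $p$ so that $\Lambda_s(p)=q_1^s$, and suppose also that
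\begin{equation}\label{eq:Esmall}
 |E(p)|\le|q_1-1| .
\end{equation}
We claim that $\Lambda_s(p)\le C$.

Lift $p$ to $\twp(\riem)$. If $s=1$, extend $e_1$ to a local holomorphic vector field $V$. If $s=-1$, extend the dual covector to a local holomorphic one-form $V$. In both cases we can take $V$ affine in the chart, with vanishing $\hat h$-covariant derivative at $p$. The function
\[ \log|V|^2_{h_u}-\log|V|^2_{\hat h}-Au \]
is at most $\log\Lambda_s-Au$, with equality at $p$. So it has a local maximum there. For a holomorphic section of a Hermitian bundle, $\ddb\log|V|^2$ is at least minus the curvature in the direction $V/|V|$, with equality where the covariant derivative vanishes. Hence for every $i$,
\[ 0\ge-\frac{s}{q_1}R^{h_u}(e_i,e_i,e_1,e_1)+s\hat R(e_i,e_i,e_1,e_1)-A(q_i-1). \]
Divide by $q_i$ and sum over $i$. By the K\"ahler symmetries all three series converge absolutely, and we get
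\begin{equation}\label{eq:AY}
 A\sum_i\left(\frac1{q_i}-1\right)\le\frac{s}{q_1}\Ric(h_u)(e_1,e_1)-s\sum_i\frac{\hat R(e_1,e_1,e_i,e_i)}{q_i}.
\end{equation}
Since $s\,\ddb u(e_1,e_1)=|q_1-1|$, it follows from \eqref{eq:HessJ} and \eqref{eq:Esmall} that $s\,\ddb J(e_1,e_1)\ge-C$. Also $\Ric(h_u)=\Ric(\hat h)-\ddb J$. By Proposition \ref{pr:reference}(3), the right side of \eqref{eq:AY} is therefore at most $C_1\Lambda_-$, where $C_1$ depends only on $(g,n)$.

In finite dimensions one would now use the trace $\sum1/q_i$. In its place we use
\[ \Psi=\sum_i\left(\frac1{q_i}-1+\log q_i\right)=\sum_i\left(\frac1{q_i}-1\right)+J . \]
The $i$th term of $\Psi$ is at least $\max\{0,\ 1/(2q_i)-1,\ \log q_i-1\}$. Consequently
\[ \Lambda_-\le2\Psi+2,\qquad\log\Lambda_+\le\Psi+1 . \]
So \eqref{eq:AY} gives $A\Psi\le2C_1(\Psi+1)+A|J|$. We choose $A=2C_1+1$. Then $\Psi\le C$, and the claim follows.

\emph{Step 4: two-sided bounds.} Suppose that $\log\Lambda_s-Au$ does not attain its supremum at a point where $\Lambda_s\ge2$. Then the supremum is at most $\log2+A\sup|u|$, and $\Lambda_s\le C$ everywhere. Otherwise, let $p$ be such a point. Since $u$ is bounded, $\sup\Lambda_s\le C\Lambda_s(p)$. It remains only to verify \eqref{eq:Esmall}.

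Take $s=1$ first. Then $M\le2\sup\Lambda_+\le Cq_1$. For small $\varepsilon$ this gives $|E(p)|\le C\varepsilon^2q_1\le q_1-1$. Hence $\Lambda_+\le C$ everywhere, and so $M\le C$. Now take $s=-1$. Then $|E(p)|\le C\varepsilon^2\le1/2\le1-q_1$. Hence $\Lambda_-\le C$ everywhere.

\emph{Step 5: decay.} For a field $B$ of positive operators define
\[ \mathcal L_Bv=\tr(B\,\hat h^{-1}\ddb v)-(\lambda+r^{-2})v . \]
If the norm of $B$ is at most the constant of Step 4, then \eqref{eq:r} gives, for small $\varepsilon$,
\begin{equation}\label{eq:barrier}
 \mathcal L_Br^3\le C\varepsilon^2r-r\le-r/2 .
\end{equation}
Equation \eqref{eq:pen} can be written as
\begin{equation}\label{eq:linear}
 \mathcal L_Bu=tF_\varepsilon,\qquad B=\int_0^1(I+\vartheta\,\hat h^{-1}\ddb u)^{-1}\,d\vartheta .
\end{equation}
Since $|F_\varepsilon|\le r$, the maximum principle gives $|u|\le2r^3$.
\end{proof}

\subsection{Solution of the Monge-Amp\`ere equation}

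The remaining analysis is finite-dimensional. By \eqref{eq:chain}, in local coordinates on $\mathcal M'$ we have
\[ \log\det(\hat h^{-1}h_u)=\mathcal F(x,Du,D^2u). \]
The function $\mathcal F$ is smooth on the open set where $h_u>0$, and $\mathcal F(x,0,0)=0$. For fixed $x$ this set is convex and $\mathcal F$ is concave on it. Furthermore, by \eqref{eq:dual},
\[ \sum_{a,b}\frac{\partial\mathcal F}{\partial u_{ab}}\xi_a\xi_b=\Big|\sum_a\xi_a\,\partial x_a\Big|^2_{h_u}>0\qquad\text{for }0\ne\xi\in\mathbb R^N . \]
So the equation is elliptic. It is uniformly elliptic on compact sets when $h_u\approx\hat h$.

\begin{theorem}\label{th:MA}
Equation \eqref{eq:MA} has exactly one bounded smooth solution $u$ on $\mathcal M'$. It is invariant, and $h_u\approx\hat h$.
\end{theorem}
\begin{proof}
We first fix $\varepsilon<\varepsilon_0$ and solve \eqref{eq:pen} by the continuity method. In this part constants may depend on $\varepsilon$, but not on $t$.

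Cover the closure of $D_\varepsilon$ by finitely many coordinate patches. Choose $\varrho>0$ so that, for each $x\in D_\varepsilon$, the ball of radius $2\varrho\,r(x)$ about $x$ lies in one patch, and $r$ is within a factor $2$ of $r(x)$ on it. Let $C^{k,1/2}_m$ be the Banach space of functions on $D_\varepsilon$ with norm
\[ \sup_x\;r(x)^{-m}\,\big\|y\mapsto v(x+r(x)y)\big\|_{C^{k,1/2}(|y|<\varrho)} . \]
The map $u\mapsto\mathcal F(x,Du,D^2u)-(\lambda+r^{-2})u$ is continuously differentiable from the open set $\{h_u>0\}\subset C^{2,1/2}_3$ to $C^{0,1/2}_1$. A solution of \eqref{eq:pen} in this set is smooth by elliptic regularity. It has $D^ju=O(r^{3-j})$ for $j\le2$, so Theorem \ref{th:apriori} applies to it. Let $\mathcal T$ be the set of $t\in[0,1]$ for which there is such a solution. Taking $u=0$ shows that $0\in\mathcal T$.

\emph{The set $\mathcal T$ is open.} The linearization at a solution is $\mathcal L_B$ with $B=h_u^{-1}\hat h$. It is injective by the maximum principle. Given $\psi\in C_1^{0,1/2}$, solve $\mathcal L_Bv=\psi$ with zero boundary values on smooth domains exhausting $D_\varepsilon$. By \eqref{eq:barrier} these solutions are bounded by $2r^3\sup(|\psi|/r)$. The interior Schauder estimates on the rescaled balls give a limit in $C_3^{2,1/2}$. So $\mathcal L_B$ is an isomorphism, and the implicit function theorem applies.

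\emph{The set $\mathcal T$ is closed.} Evaluate \eqref{eq:chain} on the vectors $v_a,v_b$ of \eqref{eq:dual}. Since $|\ddb u|\le C$, we get
\begin{equation}\label{eq:realHess}
 |D^2u|\le C(1+|Du|).
\end{equation}
The rescaled functions $u^x(y)=r(x)^{-2}u(x+r(x)y)$ satisfy an inequality of the same form, and $|u^x|\le Cr(x)$. By interpolation \cite[Lemma 6.32]{GT} they are uniformly bounded in $C^2$ on slightly smaller balls. Since $h_u\ge c\hat h$, the jets of $u$ stay in a compact subset of the domain of $\mathcal F$. The Evans-Krylov theorem for concave uniformly elliptic equations \cite[Theorem 17.14]{GT}, followed by the Schauder estimates, then bounds $u^x$ in $C^3$ on $|y|\le3\varrho/2$.

The rescaled form of \eqref{eq:linear} now has uniformly Lipschitz coefficients, and its right side vanishes when $r(x)$ is small. So the $C^{2,1/2}$ norm of $u^x$ on $|y|<\varrho$ is at most $Cr(x)$. That is, the solutions are bounded in $C_3^{2,1/2}$. By the Arzel\`a-Ascoli theorem $\mathcal T$ is closed. Hence there is a solution $u_\varepsilon$ for $t=1$.

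\emph{Passage to the limit.} Fix a relatively compact open subset of $\mathcal M'$ and let $\varepsilon\to0$. On this set $F_\varepsilon=F$ eventually, and $r^{-2}\to0$ together with all its derivatives. By Theorem \ref{th:apriori}, the bounds $|u_\varepsilon|\le C$, $h_{u_\varepsilon}\approx\hat h$ and \eqref{eq:realHess} hold there with constants independent of $\varepsilon$. The same interior estimates, without rescaling, bound all derivatives of $u_\varepsilon$. A subsequence converges to a bounded smooth solution $u$ of \eqref{eq:MA} with $h_u\approx\hat h$.

\emph{Uniqueness.} Let $u'$ be another bounded smooth solution, and let $\delta>0$ be small. The function $u'-u-\delta\Phi$ attains its maximum. At that point $h_{u'}\le h_u+\delta\,\ddb\Phi$, so
\[ \lambda(u'-u)=\log\det(h_u^{-1}h_{u'})\le\log\det(I+\delta\,h_u^{-1}\ddb\Phi)\le C\delta . \]
Since $\Phi\ge0$, it follows that $u'-u\le\delta(\Phi+C)$ everywhere. Letting $\delta\to0$ gives $u'\le u$. The same argument at a minimum of $u'-u+\delta\Phi$ gives $u'\ge u$. The equation is invariant under the mapping class group, so uniqueness implies that $u$ is invariant.
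\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{th:main}
Let $\riem$ be a bordered Riemann surface of type $(g,n)$, with $n>0$ and $2g-2+n>0$. There is a smooth invariant function $U$ on $\twp(\riem)$ such that $\hke=h+\ddb U$ is a complete trace class metric, and
\[ \Ric(\hke)=-\frac{13}{12\pi}\,\hke . \]
With constants depending only on $(g,n)$, it satisfies
\begin{gather}
 \hke(\mu,\mu)\approx h(\mu,\mu)+\|\mu\|^2_{\mathrm{Teich}},\label{eq:equiv}\\
 \det(h^{-1}\hke)\approx\prod_{\gamma\ \mathrm{short}}\ell_\gamma^{-1}.\label{eq:volume}
\end{gather}
It is the only invariant trace class Einstein metric which satisfies \eqref{eq:volume} for some choice of constants.
\end{theorem}
\begin{proof}
Let $u$ be given by Theorem \ref{th:MA}, and put $U=u+(S-\log Z)/\lambda$, so that $\hke=h_u$. Completeness and \eqref{eq:equiv} follow from $h_u\approx\hat h$, Proposition \ref{pr:reference} and \eqref{eq:Riccomp}. By \eqref{eq:MA} and the definition of $F$,
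\[ \log\det(h^{-1}\hke)=S+\lambda u . \]
This gives \eqref{eq:volume}. Combined with \eqref{eq:Ricdiff} and \eqref{eq:hhat}, it also gives
\[ \Ric(\hke)=\Ric(h)-\ddb S-\lambda\,\ddb u=-\lambda\hke . \]

Conversely, let $k$ be an invariant trace class metric which satisfies \eqref{eq:volume} and $\Ric(k)=-\lambda'k$ for some constant $\lambda'$. The function $u'=(\log\det(h^{-1}k)-S)/\lambda$ is smooth, invariant and bounded. By \eqref{eq:Ricdiff} and \eqref{eq:hhat} we have $\lambda'k=\lambda h_{u'}$. So $(\lambda'-\lambda)h$ is of trace class. The tangent spaces are infinite-dimensional, and therefore $\lambda'=\lambda$. Thus $k=h_{u'}$ and $u'$ solves \eqref{eq:MA}. By Theorem \ref{th:MA}, $u'=u$.
\end{proof}

\begin{remark}
In finite dimensions, Yau's Schwarz lemma shows that completeness alone determines a K\"ahler-Einstein metric with given negative constant. We do not know whether \eqref{eq:volume} can be replaced by completeness in the uniqueness statement above.
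\end{remark}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978), 63--95.

\bibitem{BR} M. Bowick and S. Rajeev, \emph{The holomorphic geometry of closed bosonic string theory and $\operatorname{Diff}S^1/S^1$}, Nuclear Phys. B \textbf{293} (1987), 348--384.

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{ChengYau} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem{DP} E. D'Hoker and D. H. Phong, \emph{On determinants of Laplacians on Riemann surfaces}, Comm. Math. Phys. \textbf{104} (1986), 537--545.

\bibitem{Earle} C. J. Earle, \emph{Reduced Teichm\"uller spaces}, Trans. Amer. Math. Soc. \textbf{126} (1967), 54--63.

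\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{KY} A. Kirillov and D. Yuriev, \emph{K\"ahler geometry of the infinite-dimensional homogeneous space $M=\operatorname{Diff}_+(S^1)/\operatorname{Rot}(S^1)$}, Funct. Anal. Appl. \textbf{21} (1987), 284--294.

\bibitem{Kuo} H.-H. Kuo, \emph{Gaussian measures in Banach spaces}, Lecture Notes in Math. 463, Springer, 1975.

\bibitem{LSY} K. Liu, X. Sun and S.-T. Yau, \emph{Canonical metrics on the moduli space of Riemann surfaces I}, J. Differential Geom. \textbf{68} (2004), 571--637.

\bibitem{Lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. \textbf{2} (1968), 299--312.

\bibitem{Luo} Y. Luo, \emph{Renormalized volume, generalized Loewner energy, and Grunsky determinant of multiply connected domains}, arXiv:2611.16503.

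\bibitem{McMullen} C. McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. \textbf{151} (2000), 327--357.

\bibitem{MokYau} N. Mok and S.-T. Yau, \emph{Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. \textbf{39}, Part 1 (1983), 41--59.

\bibitem{Nag} S. Nag, \emph{The complex analytic theory of Teichm\"uller spaces}, Wiley, 1988.

\bibitem{Pisier} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{RSS} D. Radnell, E. Schippers and W. Staubach, \emph{A convergent Weil-Petersson metric on the Teichm\"uller space of bordered Riemann surfaces}, arXiv:1403.0868.

\bibitem{Sarnak} P. Sarnak, \emph{Determinants of Laplacians}, Comm. Math. Phys. \textbf{110} (1987), 113--120.

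\bibitem{SS} E. Schippers and W. Staubach, \emph{Weil-Petersson Teichm\"uller theory of surfaces of infinite conformal type}, arXiv:2302.06408.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978), 555--565; correction, \textbf{32} (1985), 217--220.

\bibitem{TT} L. Takhtajan and L.-P. Teo, \emph{Weil-Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 861.

\bibitem{Tromba} A. Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric}, Manuscripta Math. \textbf{56} (1986), 475--497.

\bibitem{Wol86} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\bibitem{Wol87} S. Wolpert, \emph{Asymptotics of the spectrum and the Selberg zeta function on the space of Riemann surfaces}, Comm. Math. Phys. \textbf{112} (1987), 283--315.

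\bibitem{Yan14} M. Yanagishita, \emph{Introduction of a complex structure on the $p$-integrable Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 947--971.

\bibitem{Yan17} M. Yanagishita, \emph{K\"ahlerity and negativity of Weil-Petersson metric on square integrable Teichm\"uller space}, J. Geom. Anal. \textbf{27} (2017), 1995--2017.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem{Yeung} S.-K. Yeung, \emph{Quasi-isometry of metrics on Teichm\"uller spaces}, Int. Math. Res. Not. (2005), no. 4, 239--255.

\bibitem{ZT} P. Zograf and L. Takhtajan, \emph{A local index theorem for families of $\bar\partial$-operators on Riemann surfaces}, Russian Math. Surveys \textbf{42} (1987), no. 6, 169--190.

\end{thebibliography}

\end{document}
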